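\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the Maxwellian lower bound]{A short proof of the Maxwellian lower bound for the Boltzmann equation with diffusive walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Briant's theorem that a continuous mild solution to the Boltzmann equation, in a bounded domain with Maxwellian diffusion at the wall, is instantly bounded below by a Maxwellian. The Gaussian tail is read off from the boundary condition. Bounded velocities then need only a qualitative argument, and no spreading estimate is used. The domain need not be convex. Without angular cutoff we obtain a Maxwellian in place of Briant's weaker exponential bound. In one case, that of an infinite time interval and a hard, Maxwellian or mollified cutoff kernel, we must assume that the gas does not come to rest. This condition is necessary, and the original proof uses it tacitly.
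\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a dilute gas in a bounded connected open set $\Omega\subset\R^d$, $d\geq2$, whose $C^2$ wall is kept at temperature $T_\partial>0$. Its density $f(t,x,v)\geq0$ solves
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0,\cdot,\cdot)=f_0 .
\end{equation}
Let $n(x)$ be the outward unit normal. The wall sends particles back into the gas with the density $f_\partial(t,x,v)=J_f(t,x)\mu(v)$, where
\[
J_f(t,x)=\int_{v\cdot n(x)>0}f(t,x,v)\,v\cdot n(x)\,dv,\qquad
\mu(v)=\frac{e^{-|v|^2/(2T_\partial)}}{(2\pi)^{\frac{d-1}2}T_\partial^{\frac{d+1}2}} .
\]

With the usual abbreviations, the collision operator is
\[
Q(f,f)=\int_{\R^d\times\mathbb S^{d-1}}B\,(f'f'_*-ff_*)\,dv_*d\sigma,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Here $B=\Phi(|v-v_*|)\,b(\cos\theta)$ and $\theta$ is the angle between $v-v_*$ and $\sigma$. For some $\gamma\in(-d,1]$, the kinetic factor satisfies either
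\begin{equation}\label{Phi}
c_\Phi r^\gamma\leq\Phi(r)\leq C_\Phi r^\gamma\qquad(r>0),
\end{equation}
or the \emph{mollified} condition, in which $r^\gamma$ is replaced by $\max(1,r)^\gamma$. The angular factor $b\geq0$ is continuous for $\theta\in(0,\pi]$ and positive near $\pi/2$, and
\[
b(\cos\theta)\sin^{d-2}\theta\sim b_0\,\theta^{-1-\nu}\quad\text{as }\theta\to0,\qquad b_0>0,\quad\nu<2 .
\]
The \emph{cutoff} case is $\nu<0$ and the \emph{non-cutoff} case is $0\leq\nu<2$.

\subsection{Motivations and comparison with earlier results}

Pointwise lower bounds quantify how a gas fills a vacuum, and they enter entropy methods for the trend to equilibrium \cite{DV}. They go back to Carleman \cite{Ca}. Pulvirenti and Wennberg \cite{PW} obtained a Maxwellian bound for the homogeneous equation, and Mouhot \cite{Mo} treated the torus. Briant dealt with convex domains, for specular reflection in \cite{Br1} and for Maxwellian diffusion in \cite{Br2}. It is the theorem of \cite{Br2} that we reprove. Su \cite{Su} has since removed convexity in dimension three and allowed mixed boundary conditions.

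Without cutoff, the bounds in \cite{Mo,Br1,Br2,Su} are in general weaker than Maxwellian. Maxwellian bounds for classical solutions were proved by Imbert, Mouhot and Silvestre \cite{IMS} on the torus, and by Henderson, Snelson and Tarfulea \cite{HST} in the whole space.

These works build the tail by applying a quantitative spreading estimate for the gain operator on an infinite sequence of growing balls, and then solving a nonlinear recursion for the constants. In \cite{Br2} the wall appears as a second case at each step of this induction. We show that the wall makes the induction unnecessary.

\subsection{Strategy}

A sufficiently fast particle must have left the wall a short time ago, and it was emitted with the density $J_f\mu$. A lower bound on $J_f$ therefore gives the entire tail at once. What remains is a positive lower bound on a compact set of velocities, for which no rate is needed. We get it as in a strong maximum principle: the set of points near which $f$ is bounded below is stable under free flights and right-angle collisions, so it is everything. Without cutoff, three explicit barriers replace Duhamel's formula.

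Several ingredients are borrowed. The factor $\sqrt2$ in Lemma \ref{lem:collision} is Carleman's. The alternation of collisions and flights is the scheme of \cite{Br1,Br2,HST}, and polygonal paths are used in \cite{Su}. The barrier method comes from \cite{IMS}, and our barrier for free flight is a variant of the one in \cite{HST}. Lemma \ref{lem:seed} is the usual Doeblin argument for diffuse reflection, see \cite{CPSV,Be}.

\subsection{Organisation of the paper}

Section \ref{sec:main} states the results and compares them with those of \cite{Br2}. Section \ref{sec:cutoff} treats cutoff kernels, and the proof for a finite time interval is complete at the end of Section \ref{sec:tail}. Section \ref{sec:noncutoff} treats non-cutoff kernels.

\section{Main results}\label{sec:main}

\subsection{Notations}

We write $\jv=\sqrt{1+|v|^2}$, $\cT=\partial_t+v\cdot\nabla_x$ and $d_\Omega=\operatorname{diam}\Omega$. For $T\in(0,\infty]$ we put
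\[
D=[0,T)\times\Omega\times\R^d,\qquad
\Gamma=\{(x,v)\in\partial\Omega\times\R^d:\ v\cdot n(x)\leq0\}.
\]
The set $\Gamma$ is closed, and a characteristic followed backward from $D$ can first meet the wall only at a point of $\Gamma$. The grazing set $\Lambda_0\subset\Gamma$ is defined by $v\cdot n(x)=0$.

As in \cite{Br2}, the total mass $\iint f(t)\,dx\,dv$ is a constant $M>0$, and we assume the following \emph{a priori bounds}. Suprema are over $(t,x)\in[0,T)\times\Omega$.
\begin{align}
&E_f=\sup\int(1+|v|^2)f\,dv<\infty; \label{H1}\\
&\sup\|f\|_{L^p_v}<\infty\ \text{ for some }p>\tfrac d{d+\gamma},
 &&\text{if \eqref{Phi} holds with }\gamma<0; \label{H2}\\
&\sup\Big(\|f\|_{W^{2,\infty}_v}+\int|v|^{(2+\gamma)^+}f\,dv\Big)<\infty,
 &&\text{if }\nu\geq0. \label{H3}
\end{align}
In \cite{Br2} the local mass is left out of the definition of $E_f$, but Lemma 3.1 of that paper needs it: for $\Phi=1$ the collision frequency is a multiple of the local mass. We therefore include it.

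These bounds imply
\begin{equation}\label{freq}
\int\Phi(|v-w|)f(t,x,w)\,dw\leq C\jv .
\end{equation}
Indeed, $\Phi(r)\leq C(1+r)$ except in the case \eqref{H2}. In that case $\Phi(r)\leq C(1+r^\gamma\mathbf 1_{r\leq1})$, and H\"older's inequality applies.

We say that $f$ has a \emph{seed of size $\alpha>0$ at time $s$} if $f(s,\cdot,\cdot)\geq\alpha$ on a ball of radius $\alpha$ contained in $\Omega\times B(0,1/\alpha)$. Since $M>0$, a continuous $f_0$ has a seed of some size. The letters $c,C$ denote positive constants that may change from line to line. They may always depend on $\Omega$, $T_\partial$ and the kernel.

\subsection{Maxwellian lower bound for cutoff kernels}

For $\nu<0$ we write $Q(f,f)=Q^+(f,f)-L[f]f$, where
\[
Q^+(f,f)=\int Bf'f'_*\,dv_*d\sigma,\qquad L[f]=\int Bf_*\,dv_*d\sigma .
\]

\begin{defi}\label{def:mild}
A \emph{continuous mild solution} on $[0,T)$ is a function $f\geq0$, continuous on $[0,T)\times((\overline\Omega\times\R^d)\setminus\Lambda_0)$, with the following properties.
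\begin{enumerate}
\item Along every segment of characteristic in $D$, $f$ is absolutely continuous and $\cT f=Q^+(f,f)-L[f]f$ almost everywhere.
\item If a characteristic followed backward from $D$ first meets the wall at $(t,x,v)$ with $t>0$, then $f$ tends to $f_\partial(t,x,v)$ along it.
\end{enumerate}
\end{defi}

This is the differential form of the Duhamel formula that defines mild solutions in \cite{Br2}. It is invariant under time translation.

\begin{theorem}\label{thm:cutoff}
Let $\nu<0$, let $f$ be a continuous mild solution on $[0,T)$ satisfying the a priori bounds, and let $0<\tau<T$.
\begin{enumerate}
\item[(a)] If $T<\infty$, there is $c>0$ such that
\begin{equation}\label{bound}
f(t,x,v)\geq c\,\mu(v)\qquad\text{on }[\tau,T)\times\Omega\times\R^d .
\end{equation}
The constant depends only on $\tau$, $T$, the a priori bounds and the size of a seed at time $0$.
\item[(b)] If $T=\infty$, then \eqref{bound} holds for some $c>0$ if and only if
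\begin{equation}\label{N}
\liminf_{t\to\infty}\iint_{|v|\geq\delta}f(t,x,v)\,dx\,dv>0\qquad\text{for some }\delta>0 .
\end{equation}
This condition is automatic under \eqref{H2}, and also if $\sup_t\iint f\log^+f<\infty$.
\end{enumerate}
\end{theorem}

By continuity, \eqref{bound} extends to the wall outside $\Lambda_0$. The temperature $T_\partial$ is optimal, since $\mu$ is itself a solution.

\begin{remark}\label{rem:scope}
Theorem 2.2 of \cite{Br2} asserts a Maxwellian bound for $T\leq\infty$ without mentioning \eqref{N}. Theorem \ref{thm:cutoff} gives that bound when $T<\infty$, and when $T=\infty$ under \eqref{H2}. In the remaining case ($T=\infty$, with $\gamma\geq0$ or $\Phi$ mollified) we have not derived \eqref{N} from continuity and \eqref{H1} alone, so there we fall short of the statement as printed.

The proof in \cite{Br2} does not derive it either. Its constants depend on a seed at the starting time, and its last step (Section 3.3.2 there) restarts the argument at every later time with the same constants. This requires a seed of fixed size at all times, such as a time-uniform modulus of continuity would provide, and that already implies \eqref{N}. Theorem \ref{thm:cutoff} thus covers every solution to which that argument applies.
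\end{remark}

\subsection{Maxwellian lower bound for non-cutoff kernels}

For $0<\eps<\pi/4$, let $Q^+_\eps$ and $L_\eps$ be $Q^+$ and $L$ restricted to $\theta\geq\eps$. Put
\[
Q^1_\eps(f,g)=\int_{\theta<\eps}Bf'_*(g'-g)\,dv_*d\sigma,\qquad
S_\eps[f]=\int_{\theta<\eps}B(f_*-f'_*)\,dv_*d\sigma,
\]
as limits of integrals over $\eps'\leq\theta<\eps$. Continuous mild solutions are defined as in Definition \ref{def:mild}, with the equation
\begin{equation}\label{split}
\cT f=Q^+_\eps(f,f)+Q^1_\eps(f,f)-(L_\eps+S_\eps)[f]\,f .
\end{equation}
The right-hand side does not depend on $\eps$.

\begin{theorem}\label{thm:noncutoff}
Let $0\leq\nu<2$ and $T\leq\infty$, and let $f$ be a continuous mild solution on $[0,T)$ satisfying the a priori bounds. For all $0<\tau<T$ and $0<\Theta<T_\partial$ there is $c>0$ such that
\[
f(t,x,v)\geq c\,e^{-|v|^2/(2\Theta)}\qquad\text{on }[\tau,T)\times\Omega\times\R^d .
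\]
The constant depends only on $\tau$, $\Theta$, $M$ and the a priori bounds.
\end{theorem}

This implies the bound $C_1e^{-C_2|v|^K}$ of \cite[Theorem 2.5]{Br2}, where $K\geq2$. We do not compute the constants, so we do not reprove the two corollaries of \cite{Br2} that make them explicit.

\section{The cutoff case}\label{sec:cutoff}

Until Section \ref{sec:long} we assume $T<\infty$. Suppose that the backward characteristic from $(t,x,v)\in D$ stays in $\Omega$ during $(s,t]$. Then $(t-s)|v|\leq d_\Omega$, so by \eqref{freq} the integral of $L[f]$ along it is at most $C(T+d_\Omega)$. Hence, with $\kappa=e^{-C(T+d_\Omega)}$ \emph{independent of $v$},
\begin{equation}\label{duhamel}
f(t,x,v)\geq\kappa F+\kappa\int_s^tQ^+(f,f)\big(r,x-(t-r)v,v\big)\,dr .
\end{equation}
Here $F$ is the value at time $s$ on the characteristic: that of $f$ if the point is in $\Omega$, and that of $f_\partial$ if it is on the wall and $s>0$. We use the equation only through \eqref{duhamel}.

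\subsection{Local lower bounds}\label{sec:local}

Let $\cF$ be the set of solutions on $[0,T)$ with given a priori bounds and a seed of size $\alpha$ at time $0$. Every ball allowed in the definition of a seed contains one of finitely many fixed balls. Treating these one at a time, we may assume that all $f\in\cF$ satisfy $f_0\geq\alpha$ near the same point $(y_0,u_0)\in\Omega\times\R^d$, on the same ball. From now on, constants and neighbourhoods are independent of $f\in\cF$. A reader interested in a single solution on a finite interval may take $\cF=\{f\}$.

For $(t,x)\in(0,T]\times\overline\Omega$, define the open set
\[
P(t,x)=\big\{v:\ f\geq c\text{ on }U\cap D,\text{ for some $c>0$ and some neighbourhood $U$ of }(t,x,v)\big\}.
\]

\begin{lemma}[Free flight]\label{lem:flight}
Let $0\leq s<t\leq T$, $y\in\Omega$ and $x=y+(t-s)v$. Suppose that the trajectory from $(y,v)$ to $(x,v)$ lies in $(\overline\Omega\times\R^d)\setminus\Gamma$. If $f(s,\cdot,\cdot)\geq c$ near $(y,v)$, then $v\in P(t,x)$.
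\end{lemma}

\begin{proof}
Follow backward, down to time $s$, the characteristic from a point of $D$ close to $(t,x,v)$. It avoids the closed set $\Gamma$, so it stays in $\Omega$, and it ends near $(y,v)$. Apply \eqref{duhamel}.
\end{proof}

\begin{lemma}[Collisions]\label{lem:collision}
If $P(t,x)$ contains a velocity $v_0$ with $(x,v_0)\notin\Gamma$, then $P(t,x)=\R^d$.
\end{lemma}

\begin{proof}
It suffices to show that $B(v_0,r)\subset P(t,x)$ implies $B(v_0,\sqrt2\,r)\subset P(t,x)$. So let $0<|v-v_0|<\sqrt2\,r$.

\emph{Step 1: the sources are positive.} Take $v_*=v_0$ and $\sigma\perp v-v_0$. Then $\theta=\pi/2$, and $v'$ and $v'_*$ are at distance $|v-v_0|/\sqrt2<r$ from $v_0$, so both belong to $P(t,x)$. Hence $Bf'f'_*\geq c$ near this value of $(t,x,v,v_*,\sigma)$. If $x\in\partial\Omega$, then $v_0\cdot n(x)>0$, and the continuity of $f$ up to the wall gives $J_f\geq c$ near $(t,x)$. In either case $(t,x,v)$ has a bounded neighbourhood $U$, contained in positive times, such that
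\begin{equation}\label{sources}
Q^+(f,f)\geq c\ \text{ on }U\cap D,\qquad f_\partial\geq c\ \text{ on }U\cap\big((0,T)\times\Gamma\big).
\end{equation}

\emph{Step 2: so is $f$.} Fix $h>0$ so small that the backward characteristics from all points near $(t,x,v)$ remain in $U$ for a time $h$. If such a characteristic stays in $\Omega$ during this time, the integral in \eqref{duhamel} gives $f\geq\kappa ch$. If it meets the wall, the first term gives $f\geq\kappa c$. Thus $v\in P(t,x)$.
\end{proof}

\subsection{Positivity of the diffusion and the Maxwellian bound}\label{sec:tail}

\begin{prop}\label{prop:compact}
For all $\tau\in(0,T)$ and $R>0$ there is $c>0$ such that
\[
f\geq c\ \text{ on }[\tau,T)\times\Omega\times B(0,R),\qquad J_f\geq c\ \text{ on }[\tau,T)\times\partial\Omega .
\]
\end{prop}

\begin{proof}
Let $(t,x)\in(0,T]\times\overline\Omega$. For small $t_1\in(0,t)$, the point $x_1=y_0+t_1u_0$ is in $\Omega$, and the two lemmas give $P(t_1,x_1)=\R^d$. Join $x_1$ to $x$ by a polygonal line $x_1,\dots,x_N=x$ that lies in $\Omega$, except perhaps for its endpoint. If $x\in\partial\Omega$, take the last side normal to the wall. Choose times $t_1<\dots<t_N=t$.

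If $P(t_k,x_k)=\R^d$, then Lemma \ref{lem:flight} puts $(x_{k+1}-x_k)/(t_{k+1}-t_k)$ in $P(t_{k+1},x_{k+1})$, and Lemma \ref{lem:collision} gives $P(t_{k+1},x_{k+1})=\R^d$. Hence $P(t,x)=\R^d$.

The first bound now follows from the compactness of $[\tau,T]\times\overline\Omega\times\overline{B(0,R)}$. It extends by continuity to outgoing velocities at the wall, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(a)]
Let $t\geq\tau$ and $R=2d_\Omega/\tau$. If $|v|<R$, use the first bound of Proposition \ref{prop:compact}. If $|v|\geq R$, the backward characteristic from $(t,x,v)$ meets the wall at a time $s\geq\tau/2$ and a point $y$. By \eqref{duhamel} and the second bound, applied with $\tau/2$,
\[
f(t,x,v)\geq\kappa\,J_f(s,y)\,\mu(v)\geq c\,\mu(v).\qedhere
\]
\end{proof}

\subsection{Infinite time intervals}\label{sec:long}

To restart the argument at later times we need seeds of a fixed size. The wall produces them from any mass in motion.

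\begin{lemma}\label{lem:seed}
Let $T=\infty$, $\delta>0$, $m>0$ and $h=d_\Omega/\delta$. If $\iint_{|v|\geq\delta}f(s_0)\geq m$, then $f$ has a seed at time $s_0+h+2$ whose size depends only on $\delta$, $m$ and the a priori bounds.
\end{lemma}

\begin{proof}
Take $s_0=0$ and use \eqref{duhamel} on $[0,h+3)$. By continuity it also holds at outgoing points of the wall.

Fix $v$ with $|v|\geq\delta$. Almost every point of $\Omega$ can be written $y-sv$, where $y$ is its first exit point, $v\cdot n(y)>0$ and $0<s\leq h$. The volume element is $v\cdot n(y)\,dS(y)\,ds$, and $f(s,y,v)\geq\kappa f(0,y-sv,v)$. Integrating also in $v$ gives
\begin{equation}\label{flux}
\int_0^h\int_{\partial\Omega}J_f(s,y)\,dS(y)\,ds\geq\kappa m .
\end{equation}

Every $y\in\partial\Omega$ is joined to some $x\in\partial\Omega$ by a chord through $\Omega$ that is transversal to the wall at both ends. Indeed, by Sard's theorem we can choose an inward direction at $y$ that is a regular value of $x\mapsto(x-y)/|x-y|$ on $\partial\Omega\setminus\{y\}$. The property of the pair $(y,x)$ is open. So there are finitely many pairs $(U_i,V_i)$ of non-empty open subsets of $\partial\Omega$, with the $U_i$ covering $\partial\Omega$, such that all chords from $U_i$ to $V_i$ pass through $\Omega$ and are uniformly transversal, with lengths bounded below.

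For $x\in V_i$ and $t\in[h+1,h+2]$, keep in $J_f(t,x)$ only the velocities $v=(x-y)/(t-s)$ with $y\in U_i$ and $0<s<h$. For these, $dv=(t-s)^{-d-1}|(x-y)\cdot n(y)|\,dS(y)\,ds$, and $v\cdot n(x)\geq c$, and $f(t,x,v)\geq\kappa J_f(s,y)\mu(v)$. Therefore
\[
J_f(t,x)\geq c\int_0^h\int_{U_i}J_f(s,y)\,dS(y)\,ds .
\]
By \eqref{flux}, the right-hand side is at least $cm$ for some $i$.

Finally, fix $x_i\in V_i$ and a small $r>0$. The backward characteristics from a fixed ball around $(x_i-rn(x_i),-n(x_i))$ meet the wall in $V_i$ in time less than $1$. By \eqref{duhamel}, $f(h+2,\cdot,\cdot)\geq cm$ on that ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(b)]
Clearly \eqref{bound} implies \eqref{N}. Conversely, by \eqref{N} and Lemma \ref{lem:seed}, $f$ has a seed of fixed size at every time $s\geq s_1$, for some $s_1$. Apply part (a) to $f(s+\cdot)$ on $[0,2)$, with $1$ in place of $\tau$. This gives \eqref{bound} with a single constant for all $t\geq s_1+1$. Part (a), applied to $f$ itself, covers the earlier times.

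Under \eqref{H2} or a bound on $\iint f\log^+f$, the family $(f(t))_{t\geq0}$ is equi-integrable. For small $\delta$, the mass in $\Omega\times B(0,\delta)$ is then at most $M/2$, and \eqref{N} follows.
\end{proof}

\section{The non-cutoff case}\label{sec:noncutoff}

\subsection{Controls on the grazing part}

We use the change of variables of \cite{ADVW}. For fixed $v$ and $\sigma$, the map $v_*\mapsto w=v'_*$ has Jacobian $2^{1-d}\cos^2\frac\theta2$, and $\sigma$ makes the angle $\theta/2$ with $v-w$. Let $r=|v-w|$, and let $\omega$ be the direction of the component of $\sigma$ orthogonal to $v-w$. Then
\begin{equation}\label{change}
v'=v+r\tan\tfrac\theta2\;\omega,\qquad
B\,dv_*d\sigma=\frac{\Phi(r/\cos\frac\theta2)}{\cos^d\frac\theta2}\,b(\cos\theta)\sin^{d-2}\theta\;d\omega\,d\theta\,dw .
\end{equation}
For $\theta\leq\pi/4$ the fraction is at most $C\Phi(r)$. Hence \eqref{freq} gives
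\begin{equation}\label{A}
\int_{\eps'\leq\theta<\eps}Bf'_*\,dv_*d\sigma\leq C_{\eps'}\jv .
\end{equation}

In the Taylor expansion of $g(v')-g(v)$, the linear term is odd in $\omega$ and integrates to zero. The remainder is at most $C\|D^2g\|_\infty r^2\theta^2$. Moreover $r^2\Phi(r)\leq C(\Phi(r)+r^{(2+\gamma)^+})$. So \eqref{freq} and \eqref{H3} give
\begin{equation}\label{Q1}
|Q^1_\eps(f,g)(v)|\leq C\eps^{2-\nu}\|D^2_vg\|_\infty\jv^3 .
\end{equation}

Lastly, there is a constant $K_\eps\geq1$ such that
\begin{equation}\label{K}
(L_\eps+S_\eps)[f]\leq K_\eps\jv .
\end{equation}
For $L_\eps$ this is \eqref{freq}. If $r^d\Phi(r)$ is non-decreasing, as it is for $r^\gamma$ and $\langle r\rangle^\gamma$, then the fraction in \eqref{change} is at least $\Phi(r)$, so $S_\eps[f]\leq0$. For other $\Phi$ we quote, as \cite{Br2} does, the bound $|S_\eps[f]|\leq C\jv^{\gamma^+}$ of \cite[Corollary 2.2]{Mo}, where $C$ depends on \eqref{H1} and \eqref{H2}. That bound is a form of the cancellation lemma of \cite{ADVW}, and we adopt with it the mild regularity of $\Phi$ that this lemma presupposes.

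\subsection{A comparison principle}

\begin{lemma}\label{lem:comparison}
Let $I\subset[0,T)$ be an interval with least element $t_0$, and let $\varphi$ be smooth on $\R^{1+2d}$. Suppose that, on $I\times\overline\Omega\times\R^d$, both $D_v^2\varphi$ and the set $\{\varphi>0\}$ are bounded. Suppose also that
\begin{enumerate}
\item $\varphi\leq f$ on $\{t_0\}\times\Omega\times\R^d$, and $\varphi\leq f_\partial$ on $I\times\Gamma$, where we set $f_\partial=0$ at $t=0$;
\item for some $\eps$, at every point of $I\times\Omega\times\R^d$ where $\varphi>0$,
\[
\cT\varphi+K_\eps\jv\varphi\leq Q^+_\eps(f,f)+Q^1_\eps(f,\varphi).
\]
\end{enumerate}
Then $\varphi\leq f$ on $I\times\Omega\times\R^d$.
\end{lemma}

\begin{proof}
Let $u=\varphi-f$, and suppose that its supremum $m<\infty$ is positive. Where $u>0$ we have $\varphi>0$, so $v$ is bounded. There, (2), \eqref{split} and \eqref{K} give
\[
\cT u\leq Q^1_\eps(f,u)-u
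\]
almost everywhere along characteristics.

Split $Q^1_\eps$ at an angle $\eps'$. By \eqref{Q1} and \eqref{H3}, we can fix $\eps'$ so that the angles below $\eps'$ contribute at most $m/4$. Since $u(v')\leq m$, \eqref{A} shows that the other angles contribute at most $A(m-u)$, for some constant $A$. Thus
\[
\cT u\leq\tfrac m4+A(m-u)-u,
\]
which is negative when $u>m':=\frac{A+1/4}{A+1}\,m$. Every characteristic starts at time $t_0$ or at the wall, and by (1) it starts with $u\leq0$. Hence $u\leq m'<m$ everywhere, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noncutoff}}

In Steps 1 to 3 we assume $T<\infty$, and we define $\cF$ and $P$ as in Section \ref{sec:local}.

\medskip
\noindent\textbf{Step 1: Lemma \ref{lem:flight} still holds.}
Let $0\leq\chi\leq1$ be smooth, equal to $1$ at $(y,v)$, and supported in a small ball on which $f(s,\cdot,\cdot)\geq c$. Put
\[
\psi(t',x',w)=\chi\big(x'-(t'-s)w,\,w\big),\qquad I=[s,t+h]\cap[0,T).
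\]
If the ball and $h>0$ are small enough, $\psi$ vanishes on $I\times\Gamma$. Let $R$ bound $\langle w\rangle$ on the support of $\chi$. By \eqref{Q1} we can fix $\eps$ so that $|Q^1_\eps(f,\psi)|\leq1/(2T)$ for $\langle w\rangle\leq R$. Since $\cT\psi=0$, Lemma \ref{lem:comparison} applies to
\[
\varphi=c\,e^{-K_\eps R(t'-s)}\Big(\psi-\frac{t'-s}{2T}\Big).
\]
This function is positive at $(t,x,v)$, so $v\in P(t,x)$.

\medskip
\noindent\textbf{Step 2: Lemma \ref{lem:collision} still holds.}
Fix $\eps$. The first step of its proof uses only angles near $\pi/2$, so it gives \eqref{sources} with $Q^+_\eps$ in place of $Q^+$. Let $0\leq\chi\leq1$ be smooth, compactly supported in $U$ and equal to $1$ at $(t,x,v)$. By \eqref{Q1} and \eqref{sources}, Lemma \ref{lem:comparison} applies on $[0,T)$ to $\varphi=\delta\chi$ for small $\delta>0$. So $v\in P(t,x)$.

Proposition \ref{prop:compact} was deduced from these two lemmas, so it holds as well. In particular $J_f\geq j>0$ for $t\geq\tau/2$, and only large velocities remain.

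\medskip
\noindent\textbf{Step 3: the tail.}
Let $\Omega\subset B(0,\ell)$, and choose $\eta\in(0,\frac12]$ with $(1+\eta)^2\Theta\leq T_\partial$. Fix $t_1\in[\tau,T)$ and a velocity $v_1$ with $R=|v_1|\geq\max(1,24\ell/\tau)$. Put $e=v_1/R$ and $t_0=t_1-12\ell/R\geq\tau/2$. On $[t_0,t_1]\times\overline\Omega\times\R^d$, consider
\[
\zeta=\frac{R(t-t_0)}{4\ell}-\frac{e\cdot x}{\ell}-1-\frac{3|v-v_1|^2}{\eta^2R^2}.
\]
We have $\zeta\leq3$ everywhere, $\zeta\leq0$ at $t=t_0$, and $\zeta(t_1,x,v_1)\geq1$. Where $\zeta>0$ we have $|v-v_1|<\eta R$, hence $e\cdot v\geq R/2$ and $\jv\leq2R$. At such points
\[
\cT\zeta\leq-\frac R{4\ell},\qquad |Q^1_\eps(f,\zeta)|\leq C\eps^{2-\nu}\eta^{-2}R,
\]
by \eqref{Q1}. So we can fix $\eps$, \emph{independently of $R$}, such that $\cT\zeta\leq Q^1_\eps(f,\zeta)$ where $\zeta>0$. Then
\[
\varphi=\tfrac j3\,\mu\big((1+\eta)v_1\big)\,e^{-2K_\eps R(t-t_0)}\,\zeta
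\]
satisfies condition (2) of Lemma \ref{lem:comparison}. It satisfies (1) because $\varphi\leq0$ at $t_0$ and $\varphi\leq j\mu(v)$ everywhere. Therefore
\[
f(t_1,x,v_1)\geq\tfrac j3\,e^{-24K_\eps\ell}\,\mu\big((1+\eta)v_1\big)\geq c\,e^{-|v_1|^2/(2\Theta)} .
\]
This proves the bound for $T<\infty$, with a constant that depends on $T$ and on the size of the initial seed.

\medskip
\noindent\textbf{Step 4: uniformity in time.}
Now let $T\leq\infty$. By \eqref{H1} there are a compact set $\Omega'\subset\Omega$ and $R>0$ such that $\Omega'\times B(0,R)$ carries mass at least $M/2$ at all times. So at each time $s$ this set contains a point $(y,u)$ with $f(s,y,u)\geq2a$, where $a>0$ is independent of $s$.

By \eqref{H3}, $f$ is bounded and uniformly Lipschitz in $v$. By \eqref{split}, \eqref{Q1} and \eqref{K}, we have $\cT f\geq-C$ for $|v|\leq R+1$. Fix a small $h\leq\tau/2$, independent of $s$. If $s+h<T$, then for all $v,w\in B(u,h)$,
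\[
f(s+h,y+hw,v)\geq f(s+h,y+hw,w)-Ch\geq f(s,y,w)-Ch\geq2a-Ch\geq a .
\]
That is, $f(s+h,\cdot,\cdot)\geq a$ on $B(y+hu,h^2)\times B(u,h)$. So $f$ has a seed of fixed size at every time in $[h,T)$.

Given $t\in[\tau,T)$, apply Steps 1 to 3 to $f(t-\tau/2+\cdot)$ on $[0,\tau/2)$, with $\tau/4$ in place of $\tau$. By continuity the resulting bound holds at time $t$. Its constant depends only on $\tau$, $\Theta$, $M$ and the a priori bounds. \qed

\end{document}
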